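\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ia}{\mathcal{I}^{\mathfrak a}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\ICa}{\mathcal{IC}^{\mathfrak a}}
\newcommand{\Ja}[1]{J^{\mathfrak a}_{#1}\mathcal{M}}
\newcommand{\ta}{\tau^{\mathfrak a}}
\newcommand{\LCob}{\mathcal{LC}ob}
\newcommand{\tsA}{{}^{ts}\!\!\mathcal{A}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Id}{\mathrm{Id}}
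\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\adeg}{\mathfrak{a}\textup{-deg}}
\newcommand{\ideg}{\textup{i-deg}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Lie}{\mathfrak{Lie}}

\title[The alternative Johnson filtration and the LMO functor]{The alternative Johnson filtration and the LMO functor in all loop degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vera showed that the alternative Johnson homomorphisms are the leading terms of the tree reduction of the LMO functor for a certain degree on trees. We extend this degree to all Jacobi diagrams and drop the tree reduction. First, with this degree the LMO functor is the universal invariant for a surgery filtration of Ohtsuki type on the whole category of Lagrangian cobordisms. Second, in every genus a Lagrangian mapping class lies in the $m$-th term of the alternative Johnson filtration if and only if its full LMO series, divided by the invariant of the associated homology sphere, is trivial below degree $m$. All the loop terms of degree $m$ are then determined by the $m$-th alternative Johnson homomorphism. We also determine the Malcev Lie algebra of the alternative Torelli group in genus at least three.
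\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma=\Sigma_{g,1}$ be a compact oriented surface of genus $g$ with connected boundary, placed in the boundary of a handlebody $V_g$, and let $\M$ be its mapping class group. Put $\pi=\pi_1(\Sigma)$, $H=H_1(\Sigma;\Z)$, $B=H_1(V_g;\Z)$ and $A=\ker(H\to B)$. The stabilizer of $A$ in $\M$ is the \emph{Lagrangian mapping class group} $\mathcal L$. It contains the group $\I^L$ of classes fixing $A$ pointwise, which in turn contains the Torelli group $\I$. An element $h\in\mathcal L$ can be studied through its action on $\pi$, or through the value on its mapping cylinder $c(h)$ of the LMO functor $\Zt$ of Cheptea, Habiro and Massuyeau \cite{CHM}. This paper compares the two.

\para{The alternative Johnson filtration}
Let $K_1=\pi$, $K_2=\ker(\pi\to B)$ and $K_d=[K_{d-1},K_1][K_{d-2},K_2]$. For $m\geq1$, the group $\Ja m$ consists of the elements of $\mathcal L$ acting trivially on $K_1/K_{m+1}$ and on $K_2/K_{m+2}$. This filtration is due to Habiro and Massuyeau \cite{HM2}. Its first term $\Ia=\Ja1$ is the \emph{alternative Torelli group}. The \emph{alternative Johnson homomorphism} $\ta_m$ embeds $\Ja m/\Ja{m+1}$ in the group $D_m(B;A)$ of symplectic derivations of degree $m$ of $\Lie(B;A)$, the free Lie algebra on $B$ in degree $1$ and $A$ in degree $2$.

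Vera \cite{V2} gives the \emph{alternative degree} $2p+q-3$ to a tree with $p$ legs colored by $A$ and $q$ legs colored by $B$. The usual map $\eta$ identifies the span of the trees of degree $m$ with $D_m(B;A)\otimes\Q$. His main result \cite[Theorem E]{V2} says that for $h\in\Ja m$
\begin{equation}\label{vera}
\Zt(c(h))\equiv\Id_g\sqcup\big(\varnothing-\eta^{-1}\ta_m(h)+(\adeg>m)\big)\quad\text{modulo diagrams with loops.}
\end{equation}
It belongs to a series of interpretations of the tree reduction \cite{CHM,Mas2,V1}. Beyond trees, Nozaki, Sato and Suzuki \cite{NSS} relate the one-loop part on homology cylinders to Reidemeister--Turaev torsion. Here we treat all loop degrees at once.

\para{The alternative degree and surgery}
Legs colored by $B$ are called \emph{positive}. We define the alternative degree of any top-substantial Jacobi diagram as \emph{the number of its edges having no positive end}. On trees this is Vera's degree.

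Let $M$ be a Lagrangian cobordism from $\Sigma_{g,1}$ to $\Sigma_{f,1}$. A framed link $L\subset M$ is \emph{admissible} if, in the manifold $V_f\circ M$ obtained by filling the bottom with the handlebody, its components are null-homologous and its linking matrix is diagonal with entries $\pm1$. Let $F_m\subset\Q\LCob(g,f)$ be the span of the alternating sums of surgeries
$$[M,L]=\sum_{L'\subseteq L}(-1)^{|L\setminus L'|}M_{L'},$$
where $L$ is admissible and has $m$ components. The degree zero part of $\Zt(M)$ is the exponential of a combination $z(M)$ of connected diagrams, which we call the \emph{type} of $M$. Let $\A^+_m(g,f)$ be the finite-dimensional span of the diagrams of degree $m$ with no component of degree zero.

\para{Theorem A} \emph{Let $g,f,m\geq0$. For $x\in\Q\LCob(g,f)$ the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The series $\Zt(x)$ has no term of alternative degree less than $m$.
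\item[\textup{(ii)}] $x\in F_m$.
\item[\textup{(iii)}] $x$ is a linear combination of composites $N\circ c(y)\circ N'$, where $N,N'$ are Lagrangian cobordisms and $y$ lies in the $m$-th power of the augmentation ideal of an alternative Torelli group of some genus.
\end{enumerate}
Moreover, $\Zt$ induces an isomorphism $F_m/F_{m+1}\cong\bigoplus_z\exp(z)\sqcup\A_m^+(g,f)$, where $z$ ranges over the types of the cobordisms in $\LCob(g,f)$.}

\medskip
For $g=f=0$ this is the known description of Ohtsuki's filtration of homology spheres \cite{Oh,GO,GL,Le}. For $f=0$ the filtration is that of Cochran and Melvin \cite{CM}. The universality theorem of \cite{CHM}, which we use, concerns a different filtration, defined by claspers and measured by the number of trivalent vertices.

\para{Loops and mapping classes}
For $h\in\mathcal L$, let $S_h$ be the homology sphere obtained by twisting the standard Heegaard splitting of $S^3$ by $h$. The part of $\Zt(c(h))$ without legs is the LMO invariant $Z^{\mathrm{LMO}}(S_h)$. Connected diagrams of positive degree form a graded Lie algebra. Let $\fa^\circ$ be its quotient by the diagrams without legs. Our second result removes the words ``modulo diagrams with loops'' from \eqref{vera}.

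\para{Theorem B} \emph{Let $g,m\geq1$ and $h\in\mathcal L$.
\begin{enumerate}
\item[\textup{(i)}] We have $h\in\Ja m$ if and only if
$$\Zt(c(h))=Z^{\mathrm{LMO}}(S_h)\sqcup\Id_g\sqcup\big(\varnothing+(\adeg\geq m)\big).$$
\item[\textup{(ii)}] In that case the degree $m$ term $Z_m^\circ(h)$ of the last factor depends only on $\ta_m(h)$.
\item[\textup{(iii)}] If moreover $g\geq3$, then $Z^\circ_m(h)$ is the unique element with tree reduction $-\eta^{-1}\ta_m(h)$ in the Lie subalgebra of $\fa^\circ$ generated by the diagrams of degree one.
\end{enumerate}}

Thus one writes the tree $-\eta^{-1}\ta_m(h)$ in terms of brackets of trees of degree one, and evaluates the same brackets without discarding loops. For $m\geq4$ and $g\geq3$ the factor $Z^{\mathrm{LMO}}(S_h)$ cannot be omitted. The theorem also fails for homology cylinders. See Remark~\ref{sharp}.

\para{The lower central series}
Theorem B rests on an analogue for $\Ia$ of Hain's description of the Torelli group \cite{Ha1}.

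\para{Theorem C} \emph{Let $g\geq3$ and $m\geq1$.
\begin{enumerate}
\item[\textup{(i)}] The Malcev Lie algebra of $\Ia$ is the completion of a graded Lie algebra $\fn$ generated in degree one. The map $\ta_1$ induces an isomorphism $H_1(\Ia;\Q)\cong D_1(B;A)\otimes\Q$, and $\ta_m(\Gamma_m\Ia)$ has finite index in $\ta_m(\Ja m)$.
\item[\textup{(ii)}] If $g\geq6$, then $\fn$ is quadratically presented.
\item[\textup{(iii)}] If $g\geq3m+3$, the following are equivalent for $h\in\Ia$:
\begin{enumerate}
\item[\textup{(a)}] a positive power of $h$ lies in $\Gamma_m\Ia$;
\item[\textup{(b)}] $c(h)-\Id_g\in F_m$;
\item[\textup{(c)}] $h\in\Ja m$ and, if $m\geq4$, the Casson invariant of $S_h$ is zero.
\end{enumerate}
\end{enumerate}}

The bound $g\geq3$ cannot be lowered to $2$, since $H_1(\Ia;\Q)$ is infinite-dimensional in genus two (Remark~\ref{genus2}). Theorems B and C(iii) use the stable injectivity of the Johnson homomorphism, proved by Naef and Willwacher \cite{NW} after \cite{FNW,KRW}. In Theorem B stabilization removes the resulting condition on the genus. In Theorem C(iii) it remains, and we claim nothing outside that range.

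Section~\ref{s2} introduces the degree and collects facts about the LMO functor. Theorem A is proved in Section~\ref{s3}. Section~\ref{s4} contains the first two parts of Theorem C, and Section~\ref{s5} contains Theorem B and the last part of Theorem C.

\para{Notations and conventions}
We follow the conventions of \cite{CHM,V2}. The meridians $\alpha_i$ and parallels $\beta_i$ have homology classes $a_i,b_i$, and $B$ is identified with the span of the $b_i$. The colors $i^-$ and $i^+$ correspond to $a_i$ and $b_i$. In $M\circ N$ the cobordism $N$ is on top. We write $t_\gamma$ for a Dehn twist, $\Gamma_m$ for the lower central series, and $\ideg$ for the number of trivalent vertices. ``Degree'' alone means alternative degree, and a hat denotes completion.

\section{Jacobi diagrams, the alternative degree and the LMO functor}\label{s2}

\subsection{The alternative degree}
The space $\tsA(g,f)$ consists of series of Jacobi diagrams, modulo AS and IHX, with legs colored by $1^+,\dots,g^+,1^-,\dots,f^-$ and with no strut having two positive ends. The composite $D\circ E$ is the sum of all ways of matching the $i^+$-legs of $D$ bijectively with the $i^-$-legs of $E$, for all $i$. The identity $\Id_g$ is the exponential, for the disjoint union $\sqcup$, of the sum of the struts $(i^+,i^-)$.

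\begin{definition}
The \emph{alternative degree} $\adeg(D)$ is the number of edges of $D$ with no positive end. Equivalently, it is the number of edges minus the number of positive legs.
\end{definition}

The relations AS and IHX are homogeneous. If $D$ is connected, with $p$ negative legs, $q$ positive legs and first Betti number $\ell$, then $\ideg(D)=p+q-2+2\ell$. Hence
\begin{equation}\label{deg}
\adeg(D)=2p+q-3+3\ell,\qquad \ideg(D)-1\leq\adeg(D)\leq2\,\ideg(D)+1.
\end{equation}
The connected diagrams of degree $0$ are the struts $(+,-)$ and the trees $(+,+,+)$. The nonzero ones of degree $1$ are the struts $(-,-)$ and the trees $(-,+,+)$ and $(+,+,+,+)$. A diagram without legs is called \emph{closed}. The first nonempty one is the theta graph $\Theta$, of degree $3$.

\begin{lemma}\label{additive}
The degree is additive under disjoint union, tensor product and composition.
\end{lemma}

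\begin{proof}
Only composition needs an argument. An edge of $D$ has at most one positive end, so no circle is formed in $D\circ E$. Each gluing therefore merges two distinct edges and removes one positive leg.
\end{proof}

Let $\A^L\subset\tsA(g,g)$ be the span of the diagrams in which no strut has a positive end. For $D,E\in\A^L$ we have
$$(\Id_g\sqcup D)\circ(\Id_g\sqcup E)=\Id_g\sqcup(D\star E),$$
where $D\star E$ is the sum of all ways of gluing \emph{some} positive legs of $D$ to negative legs of $E$ with the same index. With $\star$ and the usual coproduct, $\A^L$ is a Hopf algebra, bigraded by $\adeg$ and $\ideg$. It is connected and of finite type for the sum of the two degrees. Its Lie algebra of primitives $\fa^L$ is spanned by the connected diagrams. It contains the Hopf subalgebra $\A^+=\bigoplus_m\A_m^+(g,g)$, whose primitive part $\fa=\bigoplus_{m\geq1}\fa_m$ is the part of $\fa^L$ of positive degree. Closed diagrams are central, and $\fa^\circ$ is the quotient of $\fa$ by them.

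\subsection{The LMO functor}
Let $U_g\in\LCob(0,g)$ be the handlebody in which the $\beta_i$ bound disks, and view $V_g$ as an element of $\LCob(g,0)$. We use the following facts.

\begin{enumerate}
\item[(Z1)] A cobordism is the exterior of a bottom-top tangle. It is Lagrangian if and only if the ambient manifold is a homology cube and the linking matrix of the top components is zero \cite[Lemma 2.12]{CHM}.
\item[(Z2)] The functor $\Zt$ preserves tensor products and has group-like values. The strut part of $\Zt(M)$ is the exponential of half the linking matrix of the tangle \cite[\S4]{CHM}.
\item[(Z3)] The category $\LCob$ is braided. The object $1$ is a Hopf algebra in it, with unit $U_1$ and counit $V_1$, and $\Zt(U_1)=\Zt(V_1)=\varnothing$ \cite[\S5]{CHM}.
\item[(Z4)] The $Y_k$-equivalence, generated by surgery along tree claspers with $k$ nodes, preserves the terms of $\Zt$ with $\ideg<k$. Surgery along a $Y$-clasper whose leaves are meridians of three components adds to the connected terms with $\ideg=1$ the tree with these three colors. Either sign can be obtained \cite[\S7]{CHM}.
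\item[(Z5)] Let $\IC$ be the monoid of homology cylinders. Then $\IC/Y_k$ is a finitely generated nilpotent group, $\IC=Y_1\IC$, and $\Zt$ identifies $(Y_k\IC/Y_{k+1})\otimes\Q$ with the span of the connected diagrams with $\ideg=k$ \cite{Hab,CHM}, \cite[Theorem 1.2]{HM1}.
\end{enumerate}

By (Z2), $\Zt(M)$ is the disjoint union of $\exp(z(M))$ with an element of $\prod_m\A^+_m(g,f)$. The type $z(M)$ consists of the matrix $\Lambda(M)$ of linking numbers between bottom and top components, and of the trees $(+,+,+)$. The latter can be read from $\Zt(V_f\circ M)$. By Lemma~\ref{additive}, the types of $M$ and $N$ determine those of $M\circ N$ and $M\otimes N$.

Strictly speaking, $\Zt$ requires parenthesizations of the handles. Changing them composes $\Zt(M)$ with values of $\Zt$ on trivial cylinders with different parenthesizations at the two ends. By the previous paragraph and (Z3), these values are $\Id+(\adeg\geq1)$. So types and leading terms do not depend on the choice, and we use whichever parenthesizations are convenient.

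Let $\IC^L\subset\LCob(g,g)$ be the monoid of cobordisms $M$ with $\Lambda(M)=\Lambda(\Id_g)$. On it we write
$$\Zt(M)=\Id_g\sqcup Z(M).$$
Then $Z$ is a homomorphism to the group $\exp_\star(\widehat\fa^L)$. The trees $(+,+,+)$ in $Z(M)$ give the first Johnson--Levine homomorphism \cite[Theorem 5.4]{V1}. Hence the cobordisms with the type of $\Id_g$ form Vera's monoid $\ICa$ of \emph{alternative homology cylinders}. By \cite[Theorem C]{V2}, for $h\in\mathcal L$ we have
\begin{equation}\label{typezero}
c(h)\in\ICa\iff h\in\Ia.
\end{equation}
The block of the linking matrix indexed by the bottom components is additive on $\IC^L$, and it vanishes exactly on $\IC$. Every symmetric integer matrix is realized by the group $\mathcal N\subset\Ia$ generated by the twists along the curves $\alpha_i$ and their band sums $\alpha_{kl}$ \cite[\S6.2]{V2}. Therefore
\begin{equation}\label{decomp}
\ICa=c(\mathcal N)\circ(\IC\cap\ICa).
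\end{equation}

\section{The surgery filtration on Lagrangian cobordisms}\label{s3}

In this section we prove Theorem A. Since $V_f\circ M$ is the exterior of the top components of the tangle, a link is admissible exactly when it is algebraically split and unit-framed in the homology cube and has zero linking number with each top component. By (Z1), surgery along such a link yields a Lagrangian cobordism. Clearly $F_{m+1}\subseteq F_m$.

\subsection{Leading terms}

\begin{lemma}\label{ideal}
We have $F_m\circ F_n\subseteq F_{m+n}$ and $F_m\otimes F_n\subseteq F_{m+n}$.
\end{lemma}

\begin{proof}
Let $L\subset M\in\LCob(g,f)$ and $L'\subset N\in\LCob(e,g)$ be admissible. The components of $L$ bound $2$-chains in $V_f\circ M$, and these miss $L'$. A component of $L'$ is homologous in $N$ to a combination of the bottom curves $\alpha_i$. Since $M$ is Lagrangian, these curves bound in $V_f\circ M$, just as they do in $V_g$. The capping chains miss $L'$ in both cases, so the linking matrix of $L'$ is unchanged. Thus $L\cup L'$ is admissible in $M\circ N$, and $[M,L]\circ[N,L']=[M\circ N,L\cup L']$. The case of the tensor product is immediate.
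\end{proof}

Put $u=U_1$ and $u_\pm=c(t_{\alpha_1}^{\pm1})\circ u$. A Dehn twist is a unit-framed surgery, so $u_\pm-u\in F_1$. Let $s$ be the strut $(1^-,1^-)$. As there are no positive colors, (Z2) gives
\begin{equation}\label{twist}
\Zt(u_\pm-u)=\tfrac{\epsilon_\pm}2\,s+(\adeg\geq2),\qquad\epsilon_\pm\in\{1,-1\}.
\end{equation}

\begin{lemma}\label{easy}
If $x\in F_m$, then $x$ satisfies conditions \textup{(i)} and \textup{(iii)} of Theorem A. In particular, admissible surgery preserves the type.
\end{lemma}

\begin{proof}
Let $x=[M,L]$. Pull the $m$ components of $L$ to the top of the homology cube along disjoint bands, and regard them as new top components with framing zero. By (Z1) this defines $M'\in\LCob(g+m,f)$. On a new handle, $\beta$ is the meridian and $\alpha$ is the preferred longitude of the corresponding component of $L$. Filling that handle with $u$ is thus the trivial Dehn filling, and filling it with $u_+$ or $u_-$ gives the two unit-framed surgeries. For suitable signs,
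\begin{align*}
[M,L]&=M'\circ\big(\Id_g\otimes(u_\pm-u)\otimes\dots\otimes(u_\pm-u)\big)\\
&=M'\circ c\Big(\prod_{j=1}^m(t^{\pm1}_{\alpha_{g+j}}-1)\Big)\circ(\Id_g\otimes U_m).
\end{align*}
The second line is (iii). The first gives (i), by \eqref{twist} and Lemma~\ref{additive}.
\end{proof}

The next construction, which uses one link component for each edge, goes back to \cite{Oh,GO}.

\begin{lemma}\label{onto}
Let $M\in\LCob(g,f)$ have type $z$, and let $D\in\A^+_m(g,f)$. There is a combination $x\in F_m$ of cobordisms of type $z$ such that $\Zt(x)=\exp(z)\sqcup D+(\adeg>m)$.
\end{lemma}

\begin{proof}
We may assume that $D$ is a single diagram and $m\geq1$. Cut the $j$-th edge without positive end at its midpoint, and color the two new legs $(g+j)^+$, for $j=1,\dots,m$. The components $C_1,\dots,C_r$ of the result have degree zero. Each has a new leg, because $D$ has no component of degree zero.

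For $S\subseteq\{1,\dots,r\}$ there is $M_S\in\LCob(g+m,f)$ of type $z+\sum_{i\in S}C_i$. Indeed, start from $M\otimes V_m$. Add the struts by clasping new top components with bottom components. This leaves the top tangle, and hence the trees $(+,+,+)$, unchanged. Then add the remaining $C_i$ using (Z4). Set
$$x=\sum_S(-1)^{r-|S|}M_S\circ\big(\Id_g\otimes(u_+-u)^{\otimes m}\big)\in F_m .$$
All the cobordisms occurring in $x$ have type $z$. Up to sign, the degree $m$ part of $\Zt(x)$ is
$$\Big(\exp(z)\sqcup\bigsqcup_{i=1}^r(\exp(C_i)-\varnothing)\Big)\circ\big(\Id_g\otimes(s/2)^{\otimes m}\big).$$
This composition keeps the diagrams with exactly two legs of each new color, and joins those two legs. The diagram $C_1\sqcup\dots\sqcup C_r$ already has two legs of each new color, and any further factor $C_i$ adds at least one. So the result is $\exp(z)\sqcup D$.
\end{proof}

\subsection{Claspers and admissible links}
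We now compare $F_m$ with the $Y_k$-equivalences. For homology spheres, comparisons of this kind are made in \cite{GGP}.

\begin{lemma}\label{clasper}
Let $G$ be a tree clasper in $M\in\LCob(g,f)$.
\begin{enumerate}
\item[\textup{(i)}] If $G$ has one node and a leaf that is null-homologous in $V_f\circ M$, or if $G$ has at least two nodes, then $M_G-M\in F_1$.
\item[\textup{(ii)}] If $G$ has at least $4m$ nodes, with $m\geq1$, then $M_G-M\in F_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose the edge leading to the null-homologous leaf in the first case, and an edge joining two nodes in the second. Habiro's move 10 \cite[Proposition 2.7]{Hab} replaces a node and two adjacent leaves by one leaf, which bounds a genus one surface near them and has the surface framing. Apply it repeatedly on each side of the chosen edge. This turns $G$ into a basic clasper. If a side contained a node, the resulting leaf is null-homologous in a neighborhood of that side and has framing zero.

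Surgery along $G$ is therefore surgery along a two-component link in a neighborhood $N(G)$, with components null-homologous in $V_f\circ M$ and linking matrix $\left(\begin{smallmatrix}n&\pm1\\\pm1&0\end{smallmatrix}\right)$. After adding a split unit-framed unknot, the form is odd, indefinite and unimodular, so it is diagonalizable over $\Z$. Handle slides in $N(G)$ then give an admissible link $L$ with $M_L=M_G$. The identity
\begin{equation}\label{mobius}
M_L=\sum_{L'\subseteq L}[M,L']
\end{equation}
proves (i). Note that in the second case the components of $L$ are null-homologous in $N(G)$ itself.

(ii) The nodes of $G$ span a tree with valences at most three. Delete edges of this tree one at a time, as long as some edge has both ends of valence at least two. What remains is a union of stars, each with between two and four vertices. There are $r\geq m$ of them. Replace each deleted edge of $G$ by a Hopf pair of leaves (Habiro's move 2). We obtain disjoint tree claspers $G_1,\dots,G_r$ whose union is equivalent to $G$.

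In any proper nonempty subfamily, some $G_i$ has a zero-framed leaf bounding a disk disjoint from the subfamily, so it can be removed. By induction, surgery along a proper subfamily gives $M$.

Let $L_i\subset N(G_i)$ be the links from (i). Their components are null-homologous in the disjoint sets $N(G_i)$, so $L=\bigcup L_i$ is admissible. By \eqref{mobius},
$$M_G-M=\sum_{S\subseteq\{1,\dots,r\}}(-1)^{r-|S|}M_{\bigcup_{i\in S}L_i}=\sum_{L'}[M,L'],$$
where $L'$ ranges over the sublinks of $L$ meeting every $L_i$. This lies in $F_r\subseteq F_m$.
\end{proof}

\begin{lemma}\label{degone}
If $M\in\ICa$, then $M-\Id_g\in F_1$.
\end{lemma}

\begin{proof}
The set of $M$ with this property is closed under composition and under $Y_2$-equivalence, by Lemmas \ref{ideal} and \ref{clasper}. It contains $c(\mathcal N)$. By \eqref{decomp} we may assume $M\in\IC\cap\ICa$.

We use the description of $\IC/Y_2$ by Massuyeau and Meilhan \cite{MM}. This abelian group is generated by the classes $Y(x,y,w)$ of surgeries along $Y$-claspers in the trivial cylinder. Here $x,y,w$ are the classes of the framed leaves in an extension of $H$ by a group $\{0,\sigma\}$ of order two. The symbol is trilinear and antisymmetric, and $Y(x,x,w)=Y(\sigma,x,w)$.

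Let $R$ be the subgroup generated by the symbols having an entry whose image in $H$ lies in $A$. Modulo $R$ the symbol is an alternating trilinear function on $B$. This gives a surjection $\Lambda^3B\to(\IC/Y_2)/R$. The $(+,+,+)$ part of $Z$ vanishes on $R$ and is, up to sign, a left inverse to this surjection, by (Z4). Hence the class of $M$ lies in $R$. The generators of $R$ form a set closed under inversion, and Lemma~\ref{clasper}(i) applies to each of them.
\end{proof}

The passage to nilpotent groups in the next proof follows the approach of \cite{Hab,Mas1}.

\begin{proposition}\label{cofinal}
For each $g$ and $m\geq1$ there is an integer $n$ such that every $x\in\Q[\ICa]$ with $\Zt(x)$ of degree at least $n$ lies in $F_m$.
\end{proposition}

\begin{proof}
Put $k=4m$. By (Z5) and \eqref{decomp}, $P=\ICa/Y_k$ is a finitely generated group. Let $I$ be its augmentation ideal. By Lemmas \ref{ideal}, \ref{clasper} and \ref{degone}, the projection of $\Q[\ICa]$ modulo $F_m$ factors through $\Q[P]/I^m$. This is a finite-dimensional unipotent representation of $P$.

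Let $\mathsf G$ be the unipotent algebraic group whose Lie algebra is $\fa$ modulo the diagrams with $\ideg\geq k$. By (Z4), $Z$ induces a homomorphism $\varphi\colon P\to\mathsf G(\Q)$. An element of its kernel has no struts $(-,-)$, so it lies in $\IC/Y_k$. Applying (Z5) in the internal degrees $1,\dots,k-1$ in turn shows that it has finite order. It therefore acts trivially on $\Q[P]/I^m$.

By Malcev's theory \cite[Chapter II]{Rag}, a unipotent representation of $\varphi(P)$ extends to an algebraic representation of its Zariski closure in $\mathsf G$. So the class of $M$ in $\Q[P]/I^m$ is a polynomial function of finitely many coefficients of $Z(M)$. Since $Z(M)$ is group-like, a product of its coefficients is a fixed linear combination of its coefficients. Thus the linear map $\Q[\ICa]\to\Q[P]/I^m$ factors through the truncation of $Z$ below some degree $n$.
\end{proof}

\subsection{Proof of Theorem A}
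Lemma~\ref{easy} shows that (ii) implies (i) and (iii). Lemmas \ref{ideal} and \ref{degone} show that (iii) implies (ii). It remains to deduce (ii) from (i), for $m\geq1$. The last assertion then follows from Lemma~\ref{onto}.

Suppose first that $x\in\Q[\ICa]$. Using Lemma~\ref{onto} in degrees $m,m+1,\dots$, subtract elements of $F_m\cap\Q[\ICa]$ until $\Zt(x)$ has degree at least $n$. Proposition~\ref{cofinal} then gives $x\in F_m$.

Now let $x$ be arbitrary. The series $\exp(z)$ for distinct types $z$ are linearly independent, so the part of $x$ of each type satisfies (i). We may therefore assume that only one type occurs.

By (Z3), every object is both an algebra and a coalgebra. So there are Lagrangian cobordisms $\mu\colon2f\to f$ and $\Delta\colon g\to2g$, with two-sided unit $U_f$ and two-sided counit $V_g$ respectively. Define
$$E(M)=(\Id_g\otimes\mu)\circ(\Id_g\otimes M\otimes\Id_f)\circ(\Delta\otimes\Id_f)\in\LCob(g+f,g+f).$$
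The unit and counit identities give
\begin{equation}\label{retract}
(V_g\otimes\Id_f)\circ E(M)\circ(\Id_g\otimes U_f)=M,\qquad
\Lambda(E(M))=\begin{pmatrix}1&0\\\Lambda(M)&1\end{pmatrix}.
\end{equation}
The first homology of $E(M)$ is free on the meridians of its tangle, which are the bottom curves $\alpha_i$ and the top curves $\beta_i$. The other curves are the longitudes, and the linking matrix expresses them in this basis. Since $\Lambda(E(M))$ is unimodular, $E(M)$ is a homology cobordism.

Fix one $M$ occurring in $x$. The symplectic representation and the first Johnson homomorphism are surjective. So there is a mapping class $h$, necessarily Lagrangian, such that $c(h)\circ E(M)$ is a homology cylinder with trivial first Johnson homomorphism. In particular it lies in $\ICa$. The same holds for every $M$ of the same type, so $c(h)\circ E(x)\in\Q[\ICa]$. This element satisfies (i) by Lemma~\ref{additive}, and hence lies in $F_m$. Composing with $c(h^{-1})$ and using \eqref{retract} and Lemma~\ref{ideal}, we get $x\in F_m$. \qed

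\section{The Lie algebra of the alternative Torelli group}\label{s4}

Throughout this section $g\geq3$.

\subsection{Preliminaries}
Let $\ft=\bigoplus_{k\geq1}\ft(k)$ be the graded Lie algebra of the lower central series of $\I$, with rational coefficients. It is generated by $\ft(1)=\Lambda^3H_\Q$. The classical Johnson homomorphisms give a graded $\Sp(H_\Q)$-equivariant map $\tau$ from $\ft$ to the Lie algebra of symplectic derivations of $\Lie(H_\Q)$. We identify $\tau(\ft(k))$ with a space of trees with $k$ trivalent vertices. We use the following results.

\begin{enumerate}
\item[(H1)] On $\ft(2)$ the map $\tau$ is onto the space of trees with two trivalent vertices, and its kernel is a central line $\Q\kappa$ on which $\Sp(H_\Q)$ acts trivially. The map induced by $\Zt$ from $\ft(2)$ to the diagrams with $\ideg=2$ is injective \cite{Mor,Ha1}, \cite[Theorem 1.5 and Corollary 1.6]{HM1}.
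\item[(H2)] The Malcev Lie algebras of $\I$ and $\pi$ can be identified with $\widehat\ft$ and $\widehat\Lie(H_\Q)$, by maps inducing the identity on associated graded objects, so that the following holds. The completion of $\M$ relative to $\Sp(H_\Q)$ is $\Sp(H_\Q)\ltimes\exp(\widehat\ft/\Q\kappa)$, and $\I$ maps to it through $\exp(\widehat\ft)$. The group $\M$ acts on both Malcev Lie algebras through this completion, with $\Sp(H_\Q)$ acting in the standard way and $\widehat\ft$ acting by $\mathrm{ad}$ and by $\tau$. These identifications come from splitting the weight filtration \cite{Ha1,Ha3}.
\item[(H3)] For $g\geq6$ the Lie algebra $\ft$ is quadratically presented \cite{Ha1}.
\item[(H4)] The map $\tau$ is injective on $\ft(k)$ for $3\leq k\leq g/3$ \cite[Theorem 1]{NW}.
\end{enumerate}

We also need a standard exactness property.

\begin{lemma}\label{exact}
Let $N$ be a normal subgroup of $G$ with finitely generated abelian quotient. Suppose that $H_1(N;\Q)$ is finite-dimensional and that $G$ acts unipotently on it. Then the Malcev completions of $N$, $G$ and $G/N$ form a short exact sequence.
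\end{lemma}

\begin{proof}
Let $N_j$ be the group of elements of $N$ with a positive power in $\Gamma_jN$. The action of $G$ on each $(N_j/N_{j+1})\otimes\Q$ is unipotent, so every $G/N_j$ is nilpotent. Every homomorphism from $G$ to a unipotent group factors through some $G/N_j$. Malcev completion is exact on nilpotent groups, and we pass to the limit.
\end{proof}

The group $\I^L/\I$ is a lattice in the abelian Lie algebra $\fs=S^2A_\Q\subset\mathfrak{sp}(H_\Q)$. Put $\fq=\fs\ltimes\ft$, and extend $\tau$ to $\fq$ by the standard action of $\fs$.

\begin{lemma}\label{IL}
The Malcev completion of $\I^L$ is $\exp(\widehat\fq)$. Writing $\log h\in\widehat\fq$ for the logarithm of the image of $h$, the action of $h$ on $\widehat\Lie(H_\Q)$ is $\exp(\tau(\log h))$.
\end{lemma}

\begin{proof}
The group $\Sp(H_\Q)\ltimes\exp(\widehat\ft)$ is a central extension of the relative completion by $\Q$. Pull it back to $\M$. By (H2), $\I$ lifts to a normal subgroup of the pullback, and the quotient is a central extension of $\Sp(H)$ by $\Q$.

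Its commutator pairing on $\I^L/\I$ is a $\mathrm{GL}(A)$-invariant bilinear form. This form vanishes, because $S^2A_\Q$ is an irreducible representation of $\mathrm{SL}(A)$ that is not self-dual. The extension is thus abelian over the free abelian group $\I^L/\I$, and so it splits there. We obtain a homomorphism $\I^L\to\exp(\widehat\fq)$ that extends $\I\to\exp(\widehat\ft)$ and lifts the map to the relative completion. It is a Malcev completion by Lemma~\ref{exact} and the five lemma.
\end{proof}

\subsection{The alternative grading}
Give $A$ the weight $1$ and $B$ the weight $-1$. This defines a torus in $\Sp(H_\Q)$. Declare an element of $\ft(k)$ of weight $w$ to have \emph{degree} $(3k+w)/2$, and put $\fs$ in degree $1$. This is a linear combination of Hain's weight and relative weight gradings \cite{Ha2}.

On $\ft(1)$ the degree counts the factors in $A$, so $\fq=\bigoplus_{d\geq0}\fq_d$. The same formula on $\Lie(H_\Q)$ gives the grading of $\Lie(B;A)\otimes\Q$, and on trees it gives the alternative degree. The map $\tau$ preserves degrees. Set
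$$\fn=\bigoplus_{d\geq1}\fq_d .$$

\begin{proposition}\label{generated}
We have $\fq_0=\Lambda^3B_\Q$, and $\tau$ maps $\fn_1$ isomorphically onto $D_1(B;A)\otimes\Q$. The Lie algebra $\fn$ is generated by $\fn_1$.
\end{proposition}

\begin{proof}
The element $\kappa$ has degree $3$. By (H1), $\ft(2)$ has no part of degree zero, and its degree one part $T$ is the span of the trees with four legs in $B$. Since $\ft(k+1)=[\ft(1),\ft(k)]$, we get $\fq_0=\Lambda^3B_\Q$.

We claim that $[\fq_0,T]=0$. Let $b,b'$ be part of a basis of $B$, and choose $a\in A$ such that $W=\langle b,b'+a\rangle$ is unimodular. Let $\gamma$ bound a genus one subsurface with homology $W$. The twist $t_\gamma$ has a class in $\ft(2)$. Its image under $\tau$ is a nonzero multiple of the tree obtained by joining two copies of the pair of legs $(b,b'+a)$ \cite{Mor}. Its degree one part is therefore a nonzero multiple of the corresponding tree for $(b,b')$. These trees span $T$, which is an irreducible representation of $\mathrm{GL}(B)$.

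Now $t_\gamma$ commutes with the Torelli group of a disjoint subsurface of genus $g-1\geq2$ with homology $W^\perp$. The image of that group in $\ft(1)$ spans $\Lambda^3W^\perp_\Q$, so this space commutes with the class of $t_\gamma$. Since $W\cap A=0$, the projection $W_\Q^\perp\to B_\Q$ is onto. Taking degree one parts of the vanishing brackets proves the claim.

Thus $\ft(k)$ has no part of degree one for $k\geq3$, and
$$\fn_1=S^2A_\Q\oplus(A_\Q\otimes\Lambda^2B_\Q)\oplus T.$$
These summands correspond to the three kinds of trees of degree one. This proves the second assertion.

Let $\fn'$ be the subalgebra generated by $\fn_1$. Since $[\fq_0,\fn_1]\subseteq\fn_1$, the sum $\fq_0+\fn'$ is a subalgebra. Moreover $[\fs,A_\Q\otimes\Lambda^2B_\Q]=\Lambda^2A_\Q\otimes B_\Q$ and $[\fs,\Lambda^2A_\Q\otimes B_\Q]=\Lambda^3A_\Q$, as one sees from the elements $b_j\mapsto a_j$ of $\fs$. So $\fq_0+\fn'$ contains $\fs$ and $\ft(1)$, which generate $\fq$. Hence $\fn'=\fn$.
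\end{proof}

In particular each $\fq_d$ is finite-dimensional, and $\widehat\fq=\prod_d\fq_d$.

\begin{lemma}\label{filtration}
Let $h\in\I^L$ and $m\geq1$. Then $h\in\Ja m$ if and only if $\tau(\log h)$ has degree at least $m$. The group $\Ia$ is the preimage of $\exp(\widehat\fn)$, and its image there is Zariski dense.
\end{lemma}

\begin{proof}
Consider first the expansion $\alpha_i\mapsto\exp(a_i)$, $\beta_i\mapsto\exp(b_i)$ of $\pi$. Recall that $\bigoplus K_d/K_{d+1}=\Lie(B;A)$ \cite[\S5.1]{V2}. It follows that $K_d$ consists of the elements whose logarithm has degree at least $d$, and that these logarithms topologically span the part $\widehat\Lie_{\geq d}$ of degree at least $d$.

The expansion in (H2) differs from this one by an automorphism of $\widehat\Lie(H_\Q)$ inducing the identity on $H_\Q$. Every bracket has degree at least two, so this automorphism preserves each $\widehat\Lie_{\geq d}$. Hence $h\in\Ja m$ if and only if $h$ acts trivially on $\widehat\Lie_{\geq d}/\widehat\Lie_{\geq d+m}$ for $d=1,2$. This is the first assertion.

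Since $\tau$ is injective on $\fq_0$, the case $m=1$ identifies $\Ia$ with the kernel of $\I^L\to\fq_0$. The image of this map is a lattice. Density now follows from the right exactness of Malcev completion.
\end{proof}

\begin{lemma}\label{stable}
If $g\geq3m+3$ and $h\in\Ja m$, then $\log h\in\Q\kappa+\widehat\fn_{\geq m}$.
\end{lemma}

\begin{proof}
By (H1) and (H4), the kernel of $\tau$ on $\fs\oplus\ft(1)\oplus\dots\oplus\ft(m+1)$ is $\Q\kappa$. With \eqref{deg}, this shows that $\ft(m+1)$ lies in degrees at least $m$. The same then holds for $\ft(k)$ with $k>m+1$. So the kernel of $\tau$ in degrees below $m$ is contained in $\Q\kappa$. Now apply Lemma~\ref{filtration}.
\end{proof}

\subsection{The Malcev completion}

\begin{proof}[Proof of Theorem C\,\textup{(i)}]
Let $\K$ be the Johnson kernel, so that $\I/\K=\Lambda^3H$. The space $H_1(\K;\Q)$ is finite-dimensional, by \cite{CEP} for $g\geq4$ and by \cite{Gai} for $g=3$. We first check that $\I$ acts unipotently on it, following Dimca, Hain and Papadima \cite{DHP}.

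The characters of $\Lambda^3H$ occurring in $H_1(\K;\mathbb C)$ form a finite $\Sp(H)$-invariant set. A finite-index subgroup of $\Sp(H)$ has no coinvariants in $\Lambda^3H_\Q$, so these characters have finite order. They are thus all trivial on $\I'/\K$, for some $\I'$ of finite index in $\I$, and they all occur in the middle term of the exact sequence
$$H_2(\I'/\K;\mathbb C)\longrightarrow H_1(\K;\mathbb C)_{\I'}\longrightarrow H_1(\I';\mathbb C).$$
By Putman's theorem \cite[Theorem B]{Put}, the last term is $\Lambda^3H\otimes\mathbb C$. So $\I$ acts trivially on both outer terms, and the characters are trivial.

We have $\K\subset\Ia$ and $\I^L=\I\cdot\Ia$, and $\I^L/\K$ is finitely generated and nilpotent. The exact sequence
$$H_1(\K;\Q)\longrightarrow H_1(\Ia;\Q)\longrightarrow H_1(\Ia/\K;\Q)$$
therefore shows that $H_1(\Ia;\Q)$ is a finite-dimensional unipotent $\I^L$-module. By Lemmas \ref{exact}, \ref{IL} and \ref{filtration}, the Malcev completion of $\Ia$ is $\exp(\widehat\fn)$.

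By Lemma~\ref{filtration}, the degree $m$ part of $\tau(\log h)$ embeds the finitely generated abelian group $\Ja m/\Ja{m+1}$ in $\tau(\fn_m)$. By Proposition~\ref{generated}, the image of $\Gamma_m\Ia$ already spans $\tau(\fn_m)$. This proves the assertion on the index. For $m=1$ it shows that the image of $\ta_1$ has rank $\dim\fn_1$. This is also the dimension of $H_1(\Ia;\Q)$ and of $D_1(B;A)\otimes\Q$.
\end{proof}

\begin{proof}[Proof of Theorem C\,\textup{(ii)}]
We must show that $H_2(\fn)_d=0$ for $d\geq3$. We first prove this for $\fq$. By the Hochschild--Serre spectral sequence, it suffices to consider three spaces.

The space $H_2(\fs)=\Lambda^2\fs$ has degree $2$.

Next consider $H_1(\fs;\Lambda^3H_\Q)$. An irreducible representation of $\Sp(H_\Q)$ is generated over $\fs$ by its part of lowest weight. If its Young diagram has fewer than $g$ rows, Kostant's theorem places its first $\fs$-homology one degree higher. The two summands of $\Lambda^3H_\Q$ have lowest degrees $0$ and $1$. So this homology lies in degrees $1$ and $2$.

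Finally, by (H3), $H_2(\ft)$ is the kernel of the surjection $\Lambda^2\ft(1)\to\ft(2)$. Source and target each contain the trivial representation exactly twice, so the kernel does not contain it. Thus $H_0(\fs;H_2(\ft))$ has weights $w<0$, and degrees $(6+w)/2<3$.

Hence $H_2(\fq)_d=0$ for $d\geq3$. In these degrees $H_0(\fn)$ and $H_1(\fn)$ vanish, so the spectral sequence of the ideal $\fn\subset\fq$ gives $H_0(\fq_0;H_2(\fn)_d)=H_2(\fq)_d=0$. The action of $\fq_0$ on the finite-dimensional space $H_2(\fn)_d$ raises the grading by $k$, so it is nilpotent. Therefore $H_2(\fn)_d=0$.
\end{proof}

\begin{remark}\label{genus2}
The case of genus two is raised in \cite[\S4.3]{V2}. There $\Lambda^3B=0$, so $\Ia=\I^L$. This group surjects onto the preimage $P$ of $\I^L/\I\cong\Z^3$ in the mapping class group of the closed surface. By Mess \cite{Mess}, the abelianization of the closed Torelli group is the permutation module on the symplectic splittings $H=W\oplus W^\perp$ with $W$ of rank two. The index of the image of $W$ in $B$ is the same for $W$ and $W^\perp$, and is invariant under $\Z^3$. It equals $n$ for $W=\langle b_1,a_1+nb_2\rangle$, so there are infinitely many orbits. By the five-term sequence, $H_1(P;\Q)$ is infinite-dimensional, and hence so is $H_1(\Ia;\Q)$. In particular $\Ia$ is not finitely generated in genus two.
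\end{remark}

\section{Alternative Johnson homomorphisms and the full LMO functor}\label{s5}

\subsection{The central element}
Let $g\geq3$. By Lemma~\ref{IL} there is a continuous Lie algebra homomorphism $\zeta\colon\widehat\fq\to\widehat\fa^L$ such that
$$Z(c(h))=\exp_\star\zeta(\log h)\qquad(h\in\I^L).$$
By \eqref{typezero} and the density in Lemma~\ref{filtration}, it maps $\widehat\fn$ into $\widehat\fa$. Since $\fn$ is generated in degree one,
\begin{equation}\label{filtered}
\zeta(\widehat\fn_{\geq m})\subseteq\widehat\fa_{\geq m}\qquad(m\geq1).
\end{equation}

\begin{lemma}\label{closed}
The series $\zeta(\kappa)$ consists of closed diagrams, and its coefficient of $\Theta$ is nonzero.
\end{lemma}

\begin{proof}
Write $\Sigma_{2g,1}$ as the boundary connected sum of two copies of $\Sigma_{g,1}$, with the corresponding parenthesization. Let $\zeta'$ and $\kappa'$ be the objects in genus $2g$. The two inclusions induce maps $j_1,j_2$ of the Malcev Lie algebras of the Torelli groups. They also induce compatible maps of relative completions. By (H2), $\Q\kappa$ is the kernel of the map to the relative completion, so both $j_1(\kappa)$ and $j_2(\kappa)$ lie in $\Q\kappa'$.

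Since $\Zt$ preserves tensor products, $\zeta'(j_1\kappa)$ is $\zeta(\kappa)$, and $\zeta'(j_2\kappa)$ is $\zeta(\kappa)$ with the indices of all colors raised by $g$. Both are multiples of $\zeta'(\kappa')$. If $\zeta(\kappa)$ had a nonzero part with legs, the two series would be linearly independent, because they use disjoint sets of colors. So $\zeta(\kappa)$ is closed. Its part with $\ideg=2$ is nonzero by (H1), and is therefore a nonzero multiple of $\Theta$.
\end{proof}

\subsection{Proof of Theorem B}
By \eqref{typezero}, each of the two conditions in (i) implies $h\in\Ia$, so we assume this. As $Z(c(h))$ is group-like, we can write
$$Z(c(h))=Z^{\mathrm{LMO}}(S_h)\sqcup Z^\circ(h),$$
where no diagram in $Z^\circ(h)$ has a closed component. Modulo the diagrams with a closed component, $Z^\circ$ is a homomorphism from $\Ia$ to $\exp_\star(\widehat\fa^\circ)$.

(i) Suppose $h\in\Ja m$. Extend $h$ by the identity to a surface of genus at least $3m+3$. This does not change $Z^\circ(h)$, because $\Zt$ preserves tensor products. The extension still lies in the $m$-th term of the filtration, because this can be tested on the generators $\alpha_i$ and $\beta_i$. By Lemma~\ref{stable}, $\log h\in\Q\kappa+\widehat\fn_{\geq m}$. By Lemma~\ref{closed} and \eqref{filtered}, $\zeta(\log h)$ is the sum of a closed series and a series of degree at least $m$. Hence $Z^\circ(h)=\varnothing+(\adeg\geq m)$.

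Conversely, if $h\notin\Ja m$, then $h\in\Ja d\setminus\Ja{d+1}$ for some $1\leq d<m$. By \eqref{vera}, the tree reduction of $Z^\circ(h)$ has a nonzero term of degree $d$.

(ii) By (i), $Z^\circ_m\colon\Ja m\to\fa^\circ_m$ is a homomorphism with kernel $\Ja{m+1}=\ker\ta_m$.

(iii) Let $\mathfrak h\subseteq\fa^\circ$ be the subalgebra generated by $\fa^\circ_1$. All diagrams in $\fa_1^\circ$ are trees. So by \eqref{vera} and Theorem C(i), $Z_1^\circ(\Ia)$ spans $\fa_1^\circ$. Taking commutators, $Z_m^\circ(\Gamma_m\Ia)$ spans $\mathfrak h_m$. By (ii) and the assertion on the index in Theorem C(i), the span of $Z_m^\circ(\Ja m)$ is also $\mathfrak h_m$. We obtain a surjection
$$(\Ja m/\Ja{m+1})\otimes\Q\longrightarrow\mathfrak h_m .$$
Its composite with the tree reduction is $-\eta^{-1}\ta_m$, which is injective. So the tree reduction is injective on $\mathfrak h$. \qed

\subsection{Proof of Theorem C\,(iii)}
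By Theorem C(i), condition (a) means that $\log h\in\widehat\fn_{\geq m}$. By \eqref{filtered} and Theorem A, it implies (b).

Assume (b). Then $Z(c(h))=\varnothing+(\adeg\geq m)$, so $h\in\Ja m$ by Theorem B. The coefficient of $\Theta$ in $Z^{\mathrm{LMO}}$ is a nonzero multiple of the Casson invariant, and $\Theta$ has degree $3$. This gives (c).

Assume (c). By Lemma~\ref{stable}, $\log h\in r\kappa+\widehat\fn_{\geq m}$ for some $r\in\Q$. If $m\leq3$, then $\kappa\in\fn_{\geq m}$ and (a) holds. If $m\geq4$, then by \eqref{filtered} the coefficient of $\Theta$ in $Z(c(h))$ is $r$ times its coefficient in $\zeta(\kappa)$. Lemma~\ref{closed} forces $r=0$, and (a) holds again. \qed

\begin{remark}\label{sharp}
We end with three comments on Theorem B.

(1) Loops do occur in $Z^\circ_m$. Take the tree obtained by joining two copies of the pair of legs $(1^+,2^+)$. Its bracket with the strut $(1^-,1^-)$ contains a nonzero multiple of the wheel with two legs colored $2^+$.

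(2) The closed factor is needed when $g\geq3$ and $m\geq4$. By Zariski density there is $h\in\Ia$ with $\log h\in r\kappa+\widehat\fn_{\geq m}$ and $r\neq0$. It lies in $\Ja m$ by Lemma~\ref{filtration}, yet $\Theta$ occurs in $Z(c(h))$. This reflects Hain's result that the Casson invariant is nontrivial on every term of the Johnson filtration \cite{Ha1}.

(3) Theorem B does not extend to homology cylinders. Surgery along a graph clasper realizing the wheel in (1) gives a homology cylinder that acts trivially on every nilpotent quotient of $\pi$ \cite{Lev}. By (Z5), its LMO series contains this wheel, which has legs and degree $2$.
\end{remark}

\end{document}
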